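\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Nsucc}{\mathcal{N}_{\mathrm{succ}}}
\newcommand{\pI}{\mathrm{I}}
\newcommand{\pII}{\mathrm{II}}
\newcommand{\Move}{\mathrm{Move}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\code}{\overline{X}}

\title{Solving Infinite Games in the Baire Space\\ by Choosing Least Successors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\"utsch and Thomas extended the B\"uchi-Landweber Theorem to the alphabet $\NN$: if a game is specified by a deterministic parity $\NN$-MSO-automaton, then one can compute the winner and an $\NN$-MSO-transducer that wins for this player.
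We give a short proof that works directly on the configuration graph of the automaton.
The winner can win by always moving to the least successor in a suitable well-order, and every strategy of this form can be coded by a bounded number of subsets of~$\NN$.
Synthesis thus becomes an emptiness test for a B\"uchi automaton on words.
No reduction to games of bounded degree and no tree automata are needed.

\medskip\noindent
\textbf{Keywords:} infinite games, Church's synthesis problem, infinite alphabets, monadic second-order logic, parity games, transducers
\end{abstract}

\section{Introduction}

Two classical results meet in the solution of games on infinite graphs.
From game theory comes the memoryless determinacy of parity games, which says that a winning strategy of a simple shape exists.
From automata theory comes B\"uchi's analysis of monadic second-order logic (MSO) over the natural numbers, which turns the existence of sets with an MSO-definable property into a construction of such sets.
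The two fit together whenever a strategy can be written down as a tuple of sets.
For bounded out-degree this is easy: one records at each vertex which of its edges to take.
When the players choose natural numbers, a vertex may have infinitely many successors, and this coding is not available.

This is the obstacle in the theorem of Br\"utsch and Thomas~\cite{BT22}, which carries the B\"uchi-Landweber Theorem~\cite{BL69} over to games in the Baire space defined by deterministic parity $\NN$-MSO-automata.
They regard the configuration graph as a prefix-recognizable graph and, building on~\cite{Cac03,KPV10}, simulate it by a pushdown game.
They solve that game with two-way tree automata and Rabin's basis theorem, and then translate the strategy back.
Drucker and Rabinovich~\cite{DR26} obtain the theorem within a more general theory, which also covers ordinals, trees, and parameters.
They first treat games of bounded out-degree and then extend the solution to unbounded out-degree, with the composition method among their tools.

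The purpose of this paper is to show that the passage through bounded out-degree can be left out.
Fix any well-order of the configurations, and let each configuration point to its least successor.
Then the pointers that pass over a given memory value have only boundedly many different targets.
Consequently they can be coded by sets, on the original graph.
Since strategies of this kind suffice for parity games, B\"uchi's theorem finishes the proof.

To our knowledge this observation on least successors is new.
The other ingredients are known.
Winning by minimizing a tuple of ordinals is the signature method of Streett and Emerson~\cite{SE89}, Emerson and Jutla~\cite{EJ91}, and Walukiewicz~\cite{Wal01}.
Our coding uses the usual splicing of automaton runs and the greedy coloring of interval graphs (see~\cite{Gol80}).
The plan of describing the winning strategies by a formula and selecting a definable one appears in Rabinovich~\cite{Rab07} and in~\cite{DR26}, and in terms of tree automata in~\cite{KPV10,BT22}.
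The game graph and the final step from a strategy to a transducer follow~\cite{BT22}.
For the main theorem we prove everything except the two classical results named at the outset.

\section{Behavior}

We recall the definitions of~\cite{BT22}.

\subsection{$\NN$-MSO-automata}

Let $\Nsucc$ be the structure of the natural numbers with the successor function.
``Definable'' means definable by an MSO-formula in $\Nsucc$.
Given a finite set $Q$ of states, we call the elements of $V = Q \times \NN$ \emph{configurations}.
The \emph{height} of $u = (p,i)$ is its memory value $|u| = i$.
A relation between configurations and numbers is definable if, for each choice of the states involved, the remaining relation on numbers is definable.
A function is definable if its graph is.

A \emph{deterministic parity $\NN$-MSO-automaton} $\CA$ consists of a finite set $Q$, an initial configuration $v_0 = (q_0,0)$, a definable transition function $\delta\colon V \times \NN \to V$, and a coloring $c\colon Q \to \{0,\dots,d\}$.
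Thus $\delta$ is presented by formulas $\varphi_{pq}(x,z,y)$ with
\[
  \delta((p,i),m) = (q,j) \quad\text{iff}\quad \Nsucc \models \varphi_{pq}[i,m,j].
\]
A configuration has the color of its state.
The run on $m_0 m_1 \ldots \in \NN^\omega$ is the sequence $v_0 v_1 \ldots$ with $v_{t+1} = \delta(v_t,m_t)$.
The word belongs to $L_\CA$ if the largest color seen infinitely often in this run is even.

An \emph{$\NN$-MSO-transducer} has a definable output function $o\colon V \to \NN$ in place of the coloring.
After each input it emits the value of $o$ at the configuration just reached.

\subsection{Infinite games and the synthesis problem}

In the game $\Gamma(L_\CA)$, Players I and II take turns in naming natural numbers, and Player~I begins.
Player~II wins a play if it lies in $L_\CA$, and Player~I wins otherwise.
A transducer realizes a strategy by reading the numbers of the opponent and answering with its outputs.
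A transducer for Player~I must also supply the opening move, for which we take the output of its initial configuration.
(Equivalently, it starts in an additional state and is first given a dummy input.)
The synthesis problem is to find, from $\CA$, a player who has a winning strategy and a transducer realizing such a strategy.

\section{Synthesis}

\subsection{Main result and proof strategy}

\begin{theorem}[Br\"utsch and Thomas~\cite{BT22}]\label{main}
Let $\CA$ be a deterministic parity $\NN$-MSO-automaton.
One of the players has a winning strategy in $\Gamma(L_\CA)$.
From $\CA$ one can compute this player, together with an $\NN$-MSO-transducer that realizes a winning strategy for her.
\end{theorem}

We first show that the winner can win by moving to least successors with respect to some well-order (Section~\ref{ordering}).
We then give a single formula that defines, with suitable set parameters, the least-successor function of \emph{every} well-order (Section~\ref{coding}).
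B\"uchi's theorem now yields definable parameters that describe a winning strategy (Section~\ref{defining}), and the transducer is read off (Section~\ref{transducer}).
The well-order serves only to show that winning parameters exist.
It need not be definable, and the algorithm never computes it.

\subsection{Some preliminaries}

\subsubsection{MSO-logic}

We use B\"uchi's theorem in the following form (\cite{Buc62}, see also~\cite{Tho97}).

\begin{theorem}\label{buchi}
From an MSO-formula $\varphi(X_1,\dots,X_n)$ over $\Nsucc$ one can compute a B\"uchi automaton accepting exactly the characteristic words of the tuples of sets that satisfy~$\varphi$.
Hence one can decide whether such a tuple exists and, if so, compute formulas defining one.
\end{theorem}

The second statement holds because the emptiness test for B\"uchi automata returns an ultimately periodic word, and ultimately periodic sets are definable.

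A subset of $Q \times \NN$ is a $Q$-indexed tuple of subsets of $\NN$.
So we may use variables for configurations and for sets of configurations in formulas over $\Nsucc$.
If a binary relation $R$ is definable, possibly with set parameters, then so is its reflexive transitive closure: $(u,v) \in R^*$ says that every set which contains $u$ and is closed under $R$ contains $v$.
In particular, the order of $\NN$ is definable.

\subsubsection{Games over graphs}

A \emph{parity game graph} has a countable vertex set $V$, partitioned into $V_\pI$ and $V_\pII$, an edge relation $E$ in which each vertex has a successor, and a coloring $c\colon V \to \{0,\dots,d\}$.
We write $P$ for the player under consideration.
A color is \emph{bad} if it is odd and $P = \pII$, or if it is even and $P = \pI$.
Player $P$ wins an infinite path if the largest color seen infinitely often on it is not bad.

A \emph{move function} is a map $g\colon V \to V$ with $(u,g(u)) \in E$ for all $u$.
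If $P$ follows $g$, the edges that can occur in a play are those of
\[
  E_g = \{(u,v) \in E \mid u \notin V_P \text{ or } v = g(u)\}.
\]
We say that $g$ \emph{wins for $P$ from $w$} if $P$ wins all infinite $E_g$-paths from $w$.
The \emph{winning region} $W_P$ is the set of vertices from which some move function wins for $P$.
Memoryless determinacy, which holds for arbitrary out-degree, reads as follows (\cite{EJ91}, see also~\cite{Zie98}).

\begin{theorem}\label{determinacy}
The sets $W_\pI$ and $W_\pII$ partition $V$, and each player $P$ has a move function that wins for $P$ from all vertices of $W_P$.
\end{theorem}

For a move function $g$ and a color $k$, write $u \rhd^g_k v$ if there is an $E_g$-path $u = u_0, \dots, u_n = v$ with $n \geq 1$ and $\max\{c(u_0),\dots,c(u_{n-1})\} = k$.

\begin{lemma}\label{chains}
A move function $g$ wins for $P$ from $w$ iff there is no infinite chain $w_0 \rhd^g_k w_1 \rhd^g_k \cdots$ with $k$ bad and $(w,w_0) \in E_g^*$.
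\end{lemma}

\begin{proof}
Concatenating the paths of such a chain, after a path from $w$ to $w_0$, gives a path whose largest recurring color is $k$.
Conversely, a path with largest recurring color $k$ has a suffix without larger colors, and the vertices of color $k$ on this suffix form a chain.
\end{proof}

\subsection{Ordering the vertices}\label{ordering}

For a well-order $\prec$ of the vertices of a parity game graph, let $g_\prec$ be the move function that sends each vertex to its $\prec$-least successor.

\begin{proposition}\label{order}
For each player $P$ there is a well-order $\prec$ of $V$ such that $g_\prec$ wins for $P$ from all vertices of $W_P$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a move function for $P$ as in Theorem~\ref{determinacy}.
If $\sigma$ wins from a vertex, it also wins from its $E_\sigma$-successors, so $W_P$ is closed under $E_\sigma$.
By Lemma~\ref{chains} we can define, for $u \in W_P$ and each bad color $k$, the ordinal
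\[
  r_k(u) = \sup\{r_k(v) + 1 \mid u \rhd^\sigma_k v\}.
\]
Let $(u,v) \in E_\sigma$ with $u \in W_P$, and let $k \geq c(u)$ be bad.
Then $v \rhd^\sigma_k w$ implies $u \rhd^\sigma_k w$, so $r_k(v) \leq r_k(u)$.
If $k = c(u)$, then $u \rhd^\sigma_k v$ and the inequality is strict.
Let $\rho_k(u)$ list the ordinals $r_l(u)$ for the bad colors $l \geq k$, in decreasing order of $l$, and compare such tuples lexicographically.
We have shown that every $E_\sigma$-edge $(u,v)$ with $u \in W_P$ satisfies
\begin{equation}\label{descent}
  v \in W_P, \text{ and for all bad } k \geq c(u)\colon\
  \rho_k(v) \leq \rho_k(u), \text{ strictly if } k = c(u). \tag{$\ast$}
\end{equation}

Let $\prec$ list first the vertices of $W_P$, by increasing $\rho_0$, and then all other vertices.
Ties are broken by a fixed enumeration of $V$.
This is a well-order.
Put $g = g_\prec$.
For $u \in W_P \cap V_P$ we have $g(u) \preceq \sigma(u)$.
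Hence $g(u) \in W_P$, and $\rho_k(g(u)) \leq \rho_k(\sigma(u))$ for all $k$, since $\rho_k$ is a prefix of $\rho_0$.
So \eqref{descent} also holds for every $E_g$-edge that starts in $W_P$.
If an $E_g$-path from $W_P$ had a bad largest recurring color $k$, then from some point on $\rho_k$ would never increase and would decrease infinitely often.
This is impossible for tuples of ordinals of a fixed length.
\end{proof}

\subsection{Coding least successors by sets}\label{coding}

Now let $\CA$ be as in Theorem~\ref{main}.
By adding to its states a bit that flips at every step, we may assume that the state determines whose turn it is.
So $V = Q \times \NN$ splits into definable sets $V_\pI$ and $V_\pII$, with $v_0 \in V_\pI$, and $\delta$ leads from each of them to the other.
With the definable edge relation
\[
  E = \{(u,\delta(u,m)) \mid u \in V,\ m \in \NN\}
\]
we obtain a parity game graph.

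For $u = (p,i)$ and $v = (q,j)$, let $u \otimes v$ be the $\omega$-word with two tracks that has $p$ at position $i$ of the first track, $q$ at position $j$ of the second, and blanks elsewhere.
By Theorem~\ref{buchi} we can compute a B\"uchi automaton $\CB$ that accepts $u \otimes v$ iff $(u,v) \in E$.
Let $s$ be its number of states, and put $K = |Q| + 2s$.

A \emph{code} is a tuple $\code = (X_\ell,Y_\ell,Z_\ell)_{1 \leq \ell \leq K}$ with $X_\ell, Y_\ell \subseteq V$ and $Z_\ell \subseteq \NN$.
Say that a number $n$ \emph{separates} $u$ and $v$ if exactly one of $|u|, |v|$ is at least $n$, and let
\[
  \Move(\code,u,v) \coloneqq \bigvee_{\ell = 1}^{K}
  \bigl( u \in X_\ell \wedge v \in Y_\ell \wedge
  \forall n\, (n \text{ separates } u \text{ and } v \rightarrow n \in Z_\ell) \bigr).
\]
One may picture $K$ lanes running along $\NN$.
Lane $\ell$ has entrances $X_\ell$ and exits $Y_\ell$, and it is open between $n-1$ and $n$ if $n \in Z_\ell$.

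\begin{proposition}\label{codes}
For every well-order $\prec$ of $V$ there is a code $\code$ such that, for all $u,v \in V$, $\Move(\code,u,v)$ holds iff $v = g_\prec(u)$.
\end{proposition}

\begin{proof}
Put $g = g_\prec$.
Call the pairs $(u,g(u))$ \emph{chosen edges}, and fix an accepting run of $\CB$ for each of them.

\emph{Step 1: Counting targets.}
Suppose that two chosen edges $(u,v)$ and $(u',v')$ cross $n$ in the same direction, that is,
\[
  |u|,|u'| < n \leq |v|,|v'| \qquad\text{or}\qquad |v|,|v'| < n \leq |u|,|u'|.
\]
If their runs are in the same state after $n$ letters, then exchanging the remainders of the two runs shows that $\CB$ accepts $u \otimes v'$ and $u' \otimes v$.
As $v$ and $v'$ are least successors, we get $v \preceq v'$ and $v' \preceq v$, so $v = v'$.
Thus the chosen edges that cross $n$ in a given direction have at most $s$ different targets.

\emph{Step 2: Assigning lanes.}
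For $v \in V$ let $I_v$ be the smallest interval of $\NN$, possibly infinite, that contains $|v|$ and all $|u|$ with $g(u) = v$.
If $n \in I_v$, then $|v| = n$, or a chosen edge to $v$ crosses $n$ downwards, or a chosen edge to $v$ crosses $n+1$ upwards.
So each $n$ lies in $I_v$ for at most $|Q| + 2s = K$ vertices $v$.

In particular, we can arrange $V$ in an $\omega$-sequence along which $\min I_v$ does not decrease.
If $w$ precedes $v$ and $I_w$ meets $I_v$, then $I_w$ contains $\min I_v$, so there are at most $K-1$ such $w$.
Give each $v$ in turn a lane in $\{1,\dots,K\}$ that none of these $w$ has received.
Then distinct vertices in the same lane have disjoint intervals.

\emph{Step 3: The code.}
Let $Y_\ell$ be the set of vertices in lane $\ell$, and put
\[
  X_\ell = g^{-1}(Y_\ell), \qquad
  Z_\ell = \bigcup_{v \in Y_\ell} \bigl(I_v \setminus \{\min I_v\}\bigr).
\]
If $v = g(u)$, the disjunct of $\Move$ for the lane of $v$ holds.
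Conversely, suppose that the $\ell$-th disjunct holds for $u$ and $v$.
Then $g(u)$ and $v$ both lie in lane $\ell$.
The intervals of this lane are disjoint, and $n \in Z_\ell$ means that $n-1$ and $n$ lie in the same one of them.
So the walk in unit steps from $|u|$ to $|v|$, which starts in $I_{g(u)}$, never leaves $I_{g(u)}$.
Hence $|v| \in I_{g(u)} \cap I_v$, and therefore $v = g(u)$.
\end{proof}

\subsection{Constructing a definable winning strategy}\label{defining}

\begin{proposition}\label{definable}
One can compute the player $P$ with $v_0 \in W_P$ and a definition of a move function that wins for $P$ from $v_0$.
\end{proposition}

\begin{proof}
For each player $P$ let $\Win_P(\code,w)$ be the conjunction of two statements:
\begin{enumerate}
\item $\Move(\code,\cdot,\cdot)$ is the graph of a move function $g$.
\item There is no bad color $k$ with a nonempty set $U$ of vertices, all $E_g$-reachable from $w$, such that $\forall u \in U\ \exists v \in U\ u \rhd^g_k v$.
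\end{enumerate}
This is an MSO-formula.
Indeed, $E_g$ is definable from $\code$, and $\rhd^g_k$ is the composition $F_{\leq k}^* \circ F_k \circ F_{\leq k}^*$, where $F_{\leq k}$ and $F_k$ consist of the $E_g$-edges whose source has color at most $k$ and exactly $k$, respectively.
By Lemma~\ref{chains}, the formula says that $\code$ codes a move function that wins for $P$ from $w$.
Propositions~\ref{order} and~\ref{codes} therefore give
\[
  w \in W_P \quad\text{iff}\quad \exists \code\ \Win_P(\code,w).
\]
So $\Win_P(\code,v_0)$ is satisfiable for exactly one player $P$.
By Theorem~\ref{buchi} we can find this player and a definable solution $\code$.
Substituting its definition into $\Move$ defines the required move function.
\end{proof}

\subsection{Constructing a transducer}\label{transducer}

Let $P$ and the move function $g$ be given by Proposition~\ref{definable}.
The transducer $\CC$ has the same configurations and the same initial configuration as $\CA$.
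Its output and transition functions are
\[
  o(u) = \min\{m \mid \delta(u,m) = g(u)\}, \qquad
  \gamma(u,m) =
  \begin{cases}
    \delta(g(u),m) & \text{if } u \in V_P,\\
    \delta(u,m)    & \text{otherwise.}
  \end{cases}
\]
Both are total, and their definitions are obtained directly from those of $\delta$ and $g$.
So $\CC$ is an $\NN$-MSO-transducer.

Let $P$ play according to $\CC$.
We claim that at each of her turns, $\CC$ is in the configuration that $\CA$ has reached on the play so far.
At her first turn, both are in $v_0$ if $P = \pI$, and both are in $\delta(v_0,m)$ if $P = \pII$ and Player~I has opened with $m$.
Suppose that both are in $u \in V_P$.
Then $P$ plays $o(u)$, which takes $\CA$ to $g(u)$, and after the opponent's reply $m$ both are in $\delta(g(u),m)$.
This proves the claim, and it shows that the run of $\CA$ on the play is an $E_g$-path from $v_0$.
Hence $P$ wins the play, and Theorem~\ref{main} is proved.
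\qed

\subsection{Extending the proof to prefix-recognizable graphs}

On the way to Theorem~\ref{main}, Br\"utsch and Thomas prove that winning regions and strategies are definable for a class of prefix-recognizable game graphs, that is, graphs MSO-defined in an infinite tree.
We did not need this result, but the same argument gives it, in the general form obtained in~\cite{DR26}.

\begin{theorem}
Let the vertex sets, edges, and color classes of a parity game graph be defined by MSO-formulas in the full $b$-ary tree with its successor functions.
For each player $P$ one can compute MSO-formulas defining $W_P$ and a move function that wins for $P$ from all vertices of $W_P$.
\end{theorem}

\begin{proof}
By Rabin's theorems (\cite{Rab72}, see also~\cite{Tho97}), Theorem~\ref{buchi} holds over this tree, with nondeterministic parity tree automata in place of B\"uchi automata.
Let $\CB$ be such an automaton for $E$, with $s$ states, and put $K = 1 + (b+1)s$.
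Say that a node $n$ separates $u$ and $v$ if it is a prefix of exactly one of them.
We check the three steps of Proposition~\ref{codes}.

In Step 1, exchange the subtrees at $n$ of two runs that have the same state at $n$.
This shows that the chosen edges entering the subtree at $n$ have at most $s$ targets, and so do those leaving it.
In Step 2, let $I_v$ consist of $v$ and the tree paths from the nodes of $g^{-1}(v)$ to $v$, and let $\min I_v$ be its node closest to the root.
If $n \in I_v \setminus \{v\}$, then one of these paths proceeds from $n$ to its parent or to one of its $b$ children.
By Step 1, $n$ thus lies in $I_v$ for at most $K$ vertices $v$.
Assign lanes in order of the depth of $\min I_v$.
An earlier set $I_w$ that meets $I_v$ again contains $\min I_v$, since $\min I_v$ lies on the path from $\min I_w$ to any common node.
Step 3 is unchanged, with the parent of $n$ in place of $n-1$ and the tree path from $u$ to $v$ as the walk.

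As in Proposition~\ref{definable}, the formula $\exists \code\, \Win_P(\code,w)$ defines $W_P$.
By Proposition~\ref{order}, the formula $\forall w \in W_P\ \Win_P(\code,w)$ is satisfiable, and a definable solution gives the move function.
\end{proof}

\section{Conclusion}

We have derived the theorem of Br\"utsch and Thomas from memoryless determinacy and B\"uchi's theorem, without changing the game graph.
Infinite out-degree is harmless because a common order of preference makes different vertices agree on their distant targets.

We close with two questions.
\begin{itemize}
\item
The number of lanes is linear in the sizes of $Q$ and $\CB$, but we passed from $\Win_P$ to an automaton by the general translation of MSO-logic.
What complexity can a direct construction achieve when the transitions are given by finite automata?
\item
Proposition~\ref{codes} does not refer to the winning condition.
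Which other conditions admit both least-successor strategies and an MSO-description of the winning codes?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BT22}
B.~Br\"utsch and W.~Thomas.
Solving infinite games in the Baire space.
\emph{Fundamenta Informaticae} 186(1--4):63--88, 2022. arXiv:2111.10881.

\bibitem{Buc62}
J.~R. B\"uchi.
On a decision method in restricted second order arithmetic.
In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11. Stanford University Press, 1962.

\bibitem{BL69}
J.~R. B\"uchi and L.~H. Landweber.
Solving sequential conditions by finite-state strategies.
\emph{Transactions of the American Mathematical Society} 138:295--311, 1969.

\bibitem{Cac03}
T.~Cachat.
Uniform solution of parity games on prefix-recognizable graphs.
\emph{Electronic Notes in Theoretical Computer Science} 68(6):71--84, 2003.

\bibitem{DR26}
O.~Drucker and A.~Rabinovich.
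Synthesis of infinite state systems.
\emph{Logical Methods in Computer Science}, 2026. arXiv:2501.08713.

\bibitem{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{Proc.\ 32nd FOCS}, pages 368--377. IEEE, 1991.

\bibitem{Gol80}
M.~C. Golumbic.
\emph{Algorithmic Graph Theory and Perfect Graphs}.
Academic Press, 1980.

\bibitem{KPV10}
O.~Kupferman, N.~Piterman, and M.~Y. Vardi.
An automata-theoretic approach to infinite-state systems.
In \emph{Time for Verification}, LNCS 6200, pages 202--259. Springer, 2010.

\bibitem{Rab72}
M.~O. Rabin.
\emph{Automata on Infinite Objects and Church's Problem}.
American Mathematical Society, 1972.

\bibitem{Rab07}
A.~Rabinovich.
The Church synthesis problem with parameters.
\emph{Logical Methods in Computer Science} 3(4:9):1--24, 2007.

\bibitem{SE89}
R.~S. Streett and E.~A. Emerson.
An automata theoretic decision procedure for the propositional mu-calculus.
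\emph{Information and Computation} 81(3):249--264, 1989.

\bibitem{Tho97}
W.~Thomas.
Languages, automata, and logic.
In \emph{Handbook of Formal Languages}, volume~3, pages 389--455. Springer, 1997.

\bibitem{Wal01}
I.~Walukiewicz.
Pushdown processes: games and model-checking.
\emph{Information and Computation} 164(2):234--263, 2001.

\bibitem{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on infinite trees.
\emph{Theoretical Computer Science} 200(1--2):135--183, 1998.

\end{thebibliography}

\end{document}
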